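\documentclass[twocolumn,aps,pra,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ka}{\varkappa}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Spectral Rigidity of the Gravitationally Coupled Dirac Equation\\
for Matter and Antimatter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac particles and antiparticles are known to have the same energy levels in
a purely gravitational field, so that a difference would signal a fifth force.
Here, we prove the converse for static, spherically symmetric bodies without a
horizon. We admit exponentially decaying scalar, vector and tensor potentials
of arbitrary shape, strength and range, as well as a Coulomb-type vector tail
weaker than gravity. Either the vector and tensor potentials vanish
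identically, or the two spectra differ by an amount of order $(m-E)^{3/2}$ at
energies $E$ arbitrarily close to the rest mass $m$. This order is the largest
possible. More generally, the particle levels alone, given without quantum
numbers or multiplicities and with errors $o((m-E)^{5/2})$, determine the
metric and all potentials, except that a scalar potential can be traded for a
conformal factor. No expansion in the gravitational coupling is used.
\end{abstract}

\maketitle

%
%
\section{Introduction}
\label{sec1}

The ALPHA collaboration has observed that antihydrogen falls toward the
Earth~\cite{ALPHA2023}. This leaves room for an additional interaction, weaker
than gravity, which distinguishes matter from antimatter. The standard
candidate is the exchange of a light vector boson~\cite{Sc1979,NiGo1991}.

On the theoretical side, Jentschura~\cite{Je2013} showed that the radial Dirac
equation in a static, isotropic metric has a symmetry which makes the particle
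and antiparticle spectra equal. He concluded that a difference would have to
be ascribed to a fifth force. The symmetry was subsequently treated for
general space-times by charge conjugation~\cite{Je2019}, and in second
quantization~\cite{Je2020,Em2022}. These results give a sufficient condition
for equal spectra. They leave open whether a force that acts oppositely on the
two species can be hidden from the spectrum. A potential of variable sign
might produce shifts that cancel, or move a particle level onto an
antiparticle level with other quantum numbers. Without spherical symmetry, or
without gravity, such hidden forces do exist (see Sec.~\ref{sec4d}).

Here, we show that they do not exist in the field of a spherical body, within
a class that contains Yukawa potentials of every range. The condition of
Ref.~\cite{Je2013} thus becomes necessary and sufficient, and we obtain the
exact order of the splitting when it fails (Theorem~1). We also determine all
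pairs of backgrounds in this class that have the same particle levels
(Theorem~2). Both theorems are stated in Sec.~\ref{sec4d}.

The closest related results belong to inverse spectral and scattering theory.
Fixed-energy scattering data determine exponentially decaying Schr\"{o}dinger
and Dirac potentials~\cite{No1994,Is1997} and certain black-hole
metrics~\cite{DaNi2011,Go2015}. Gobin, Gr\'{e}bert, Helffer and Nicoleau
recover radial potentials on a bounded interval from spectra labeled by
angular momentum, with local results in the Dirac case~\cite{GGHN}. De~Hoop,
Ilmavirta and Katsnelson exclude isospectral deformations of radial wave
speeds under geometric assumptions~\cite{HIK}. Our data contain neither
scattering information nor labels, and the two backgrounds need not be close.

We draw on two established ideas. Highly excited Coulomb levels encode
threshold phases, as in quantum defect theory~\cite{Se1983}, and radial
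inverse problems can be treated with complex angular
momenta~\cite{Re1959,Lo1968,Ra1999,DaNi2011}. We also exploit the lifting of
the Dirac--Coulomb degeneracy by gravity, which is known from perturbation
theory~\cite{Je2014,DoDe2015}. The uniform version needed here is proved in
Sec.~\ref{sec3}. We set $\hbar$, $c$ and Newton's constant equal to one.

%
%
\section{Formalism}
\label{sec2}

We consider the line element
\begin{equation}
\dd s^2 = w^2(r)\,\dd t^2 - v^2(r)\,\dd\vec r^{\;2}
\end{equation}
and put $N = v/w$. The substitution $\Psi = v\,w^{1/2}\psi$ removes the spin
connection from the Dirac equation of Ref.~\cite{Je2013}. With additional
scalar, vector and tensor potentials $S(r)$, $V(r)$ and $U(r)$, the stationary
equation for a particle of mass $m>0$ reads as
\begin{multline}
\label{dirac}
N (E - V)\,\Psi = \\
\bigl[ -\ii\,\vec\alpha\cdot\vec\nabla + \beta\, v\,(m+S)
+ \ii\,\beta\,\vec\alpha\cdot\hat r\; U \bigr] \Psi \,.
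\end{multline}
This eigenvalue problem is self-adjoint with respect to the weight $N$. The
ansatz $\Psi = r^{-1}(F\chi_\ka, \ii G\chi_{-\ka})^{\rm T}$, with the usual
spin-angular functions and $\ka = \pm1,\pm2,\dots$, gives for
$\phi = (F,G)^{\rm T}$ the system
\begin{subequations}
\label{rad}
\begin{gather}
\phi' = \Bigl( -\frac{\ka}{r}\,\sigma^3 + B \Bigr)\phi \,,
\qquad
B = \begin{pmatrix} -U & p \\ q & U \end{pmatrix} ,
\\
p = v\,(m+S) + N(E-V) \,,
\\
q = v\,(m+S) - N(E-V) \,.
\end{gather}
\end{subequations}
We call each value of $\ka$ a channel. The system is invariant under
\begin{equation}
\label{sym}
F \leftrightarrow G \,, \qquad (E,\ka,V,U) \to -(E,\ka,V,U) \,.
\end{equation}
For $S=V=U=0$, this is the symmetry of Ref.~\cite{Je2013}.

Far from the body, we let the metric approach the Reissner--Nordstr\"{o}m form
\begin{subequations}
\begin{gather}
R = r + M + \frac{M^2 - r_q^2}{4r} \,, \qquad v_\infty = \frac{R}{r} \,,
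\\
w_\infty^2 = 1 - \frac{2M}{R} + \frac{r_q^2}{R^2} \,, \qquad
\frac{\dd R}{\dd r} = v_\infty w_\infty \,.
\end{gather}
\end{subequations}
The Schwarzschild case is $r_q=0$. We call a background $(v,w,S,V,U)$
{\em admissible} if it has the following two properties. First, the five
functions are real and continuous on $[0,\infty)$ and smooth for large $r$,
with $v,w>0$. Second, there are constants
\begin{equation}
M>0, \quad 0 \le r_q \le M, \quad Q < mM, \quad \mu>0,
\end{equation}
such that the functions
\begin{equation}
\label{decay}
v - v_\infty, \quad w - w_\infty, \quad S, \quad U, \quad V - Q/R
\end{equation}
and their first three derivatives are $O(\ee^{-\mu r})$ as $r\to\infty$. We
impose no field equations, and no further condition on the size or sign of
the potentials.

Let $\Sigma$ be the set of eigenvalues of Eq.~\eqref{dirac} in $(0,m)$, the
particle levels. It can accumulate only at $m$. The set $\overline\Sigma$ of
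antiparticle levels consists of the negatives of the eigenvalues in $(-m,0)$.
By Eq.~\eqref{sym}, it is the set of particle levels of the background
$(v,w,S,-V,-U)$. For $s=1,2$, we compare two sets of levels by means of
\begin{equation}
\label{ds}
\Delta_s(\Sigma_1,\Sigma_2) =
\limsup_{\substack{E\to m\\ E\in\Sigma_1\cup\Sigma_2}}
\frac{\dist(E,\Sigma_1) + \dist(E,\Sigma_2)}{(m-E)^{s+1/2}} \,.
\end{equation}
This quantity involves only an arbitrarily small interval below $m$, and no
labels or multiplicities.

We shall need Eq.~\eqref{rad} for complex $\ka$ and $E$. We use the maximum
norm for vectors and the induced norm for matrices. The letters $C$ and $c$
denote positive constants whose values may change. For $\re\ka\ge0$, the
regular solution is $\phi = r^\ka \xi$, where
\begin{equation}
\label{volterra}
\xi(r) = \begin{pmatrix} 0 \\ 1\end{pmatrix} + \int_0^r
\begin{pmatrix} (r'/r)^{2\ka} & 0 \\ 0 & 1 \end{pmatrix}
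B(r')\,\xi(r')\,\dd r' .
\end{equation}
Iteration gives $|\xi(r)| \le \exp\int_0^r \|B\|\,\dd r'$. It also shows that
$\xi$ is entire in $E$, holomorphic for $\re\ka>0$, and continuous up to
$\re\ka=0$. For $\re\ka\le0$, we use the prefactor $r^{-\ka}$ and interchange
the roles of the two components. The levels of a physical channel are the
energies at which the regular solution decays at infinity.

Suppose that $\ka>0$ and $\|B\|<\ka/r$ on $(0,r_1]$. On this interval, the
regular solution satisfies
\begin{equation}
\label{cone}
|F| < |G| \,, \qquad (\ln|G|)' \ge \ka/r - \|B\| \,.
\end{equation}
Indeed, $t=F/G$ starts from zero, and at $|t|=1$ one would have
$|t|' \le -2\ka/r + 2\|B\|<0$. The second inequality then follows from
Eq.~\eqref{rad}. For $\ka<0$, the same holds with $F \leftrightarrow G$ and
$\ka\to|\ka|$.

%
%
\section{Levels Near Threshold}
\label{sec3}

\subsection{Reduction to Second--Order Equation}

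In this section, $E<m$ is real and close to $m$, and $k=\sqrt{m^2-E^2}$.
Primes denote derivatives with respect to $R$. Let $b$, $\tilde p$ and
$\tilde q$ be the quotients of $\ka/r+U$, $p$ and $q$ by $\dd R/\dd r$. We fix
a large radius $R_0=R(r_0)$ such that the coefficients are smooth and
$\tilde p\ge m$ for $R\ge R_0-1$. Elimination of $G=(F'+bF)/\tilde p$ shows
that $z=\tilde p^{-1/2}F$ satisfies $z''=Wz$, with
\begin{equation}
W = \tilde p\,\tilde q + b^2 - b' + b\,\frac{\tilde p'}{\tilde p}
+ \tilde p^{1/2}\bigl(\tilde p^{-1/2}\bigr)'' \,.
\end{equation}
Up to exponentially small terms that do not depend on $\ka$,
\begin{equation}
b = \frac{\ka}{R\,w_\infty} \,, \qquad
\tilde p,\ \tilde q = \frac{m}{w_\infty} \pm \frac{E-Q/R}{w_\infty^2} \,.
\end{equation}
With $L=\ka(\ka+1)$, we therefore have
\begin{align*}
\tilde p\,\tilde q &= k^2 - \frac{2Z}{R} + \frac{c_2}{R^2} + O(R^{-3}) \,,
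\\
b^2-b' &= \frac{L}{R^2} + \frac{2ML}{R^3} + O(\ka^2R^{-4}) \,,
\\
b\,\frac{\tilde p'}{\tilde p} &=
-\frac{\ka\,(mM+2EM-Q)}{(m+E)\,R^3} + O(|\ka| R^{-4}) \,,
\end{align*}
where
\begin{align}
Z &= M(2E^2-m^2) - EQ \,,
\\
c_2 &= m^2(4M^2-r_q^2) - E^2(12M^2-2r_q^2)
\nonumber\\
&\quad + 8MEQ - Q^2 \,.
\end{align}
The threshold value $Z_0=m(mM-Q)$ of $Z$ is positive. Uniformly in $\ka$ and
$E$, we obtain, for $\ka\neq-1$,
\begin{multline}
\label{W}
W = k^2 - \frac{2Z}{R} + \frac{L+c_2}{R^2} + \frac{2Ld}{R^3} \\
+ O\bigl(R^{-3} + \ka^2R^{-4}\bigr) \,,
\end{multline}
with the bounded quantity
\begin{equation}
d = M - \frac{mM+2EM-Q}{2(m+E)(\ka+1)} \,.
\end{equation}

\subsection{Uniform Quantization Rule}

We put $a=mM$ and define $D$ and $\sigma$ by
\begin{subequations}
\label{Dsigma}
\begin{align}
D &= 6a^2 - 6aQ + Q^2 - m^2r_q^2 \,,
\\
(1-2\sigma)\,D &= (a-Q)(3a-Q) \,.
\end{align}
\end{subequations}
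The second right-hand side is positive. The first exceeds it by
$3a^2-2aQ-m^2r_q^2 \ge 2a(a-Q)>0$. Hence,
\begin{equation}
\label{sigma}
D>0 \,, \qquad 0<\sigma<\tfrac12 \,.
\end{equation}

{\bf Lemma 1.} {\em There are constants $K$, $C_0$ and $E_0<m$ such that every
level $E>E_0$ of a channel with $|\ka|\ge K$ satisfies
\begin{equation}
\label{rule}
\Bigl| \frac{Z}{k} - n + \delta_\ka \Bigr| \le \frac{C_0}{|\ka|^3} \,,
\qquad \delta_\ka = \frac{D}{2\,|\ka+\sigma|} \,,
\end{equation}
for some integer $n$. In each such channel, all sufficiently large $n$ occur.}

The proof has four steps. All estimates are uniform for large $|\ka|$ and for
$E$ close to $m$.

(i)~We first show that the regular solution has $z'/z>0$ at $R_0$. For
$\ka<0$, Eq.~\eqref{cone} gives $F'/F=-b+\tilde p\,G/F=|b|+O(1)$. For $\ka>0$,
the ratio $t=F/G$ satisfies $|t|<1$ and
\[
t'=-2bt+\tilde p-\tilde q\,t^2 \,.
\]
Variation of constants gives $t=O(1/\ka)$ on $[R_0-\frac12,R_0]$, and then
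$t(R_0)=[1+o(1)]\,\tilde p/(2b)$. Thus $F'/F=-b+\tilde p/t=[1+o(1)]\,b$. Since
$z'/z=F'/F+O(1)$, the claim follows in both cases.

If $R_0$ is chosen large enough, Eq.~\eqref{W} implies
\begin{equation}
\label{Wlow}
W \ge k^2 - \frac{C}{R} + \frac{\ka^2}{2R^2} \,, \qquad R\ge R_0 \,.
\end{equation}
The solution cannot decay if $W$ is positive throughout. Every level therefore
has $k\le C/|\ka|$, and we restrict $E$ to this range. In particular,
$m-E=O(\ka^{-2})$.

(ii)~The shift $\rho=R-d$ removes the term $2Ld/R^3$ and gives
\begin{equation}
\label{Wshift}
W = k^2 - \frac{2Z}{\rho} + \frac{\lambda(\lambda+1)}{\rho^2}
+ O\bigl(\rho^{-3}+\ka^2\rho^{-4}\bigr) \,,
\end{equation}
where
\begin{align*}
\lambda(\lambda+1) &= L + c_2 + 2Zd \\
&= L - D\Bigl(1+\frac{1-2\sigma}{2\ka}\Bigr) + O(\ka^{-2}) \,.
\end{align*}
The positive root is
\begin{equation}
\label{lambda}
\lambda = \ell - \delta_\ka + O(|\ka|^{-3}) \,,
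\end{equation}
with the integer $\ell=|\ka+\frac12|-\frac12$.

Let $W_\pm$ be the sum of the first three terms in Eq.~\eqref{Wshift}, with
$\lambda$ replaced by $\lambda_\pm=\lambda\pm C_1|\ka|^{-3}$. We choose
$\rho_*=c\,\ka^2$ with $c$ so small that, for $\rho\le\rho_*$, the bound in
Eq.~\eqref{Wlow} is positive and $W_\pm\ge\ka^2/(4\rho^2)$. For
$\rho\ge\rho_*/2$, the remainder in Eq.~\eqref{Wshift} is
$O(\ka^{-2}\rho^{-2})$. A sufficiently large $C_1$ thus ensures that
\begin{equation}
\label{order}
\pm(W_\pm - W) \ge \ka^{-2}\rho^{-2} \,, \qquad \rho\ge\rho_*/2 \,.
\end{equation}

(iii)~Let $z_\pm\sim\rho^{\lambda_\pm+1}$ be the regular solutions of the
Coulomb equations $z_\pm''=W_\pm z_\pm$. Put $u=z'/z$ and
$u_\pm=z_\pm'/z_\pm$. The Riccati equations $u'=W-u^2$ and
$u_\pm'=W_\pm-u_\pm^2$ show that $u>0$ and $u_\pm\ge|\ka|/(2\rho)$ up to
$\rho_*$. On $[\rho_*/4,\rho_*]$, all three potentials are $O(\ka^{-2})$ and
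hence less than one. Comparison with $\coth(\rho-\rho_*/4)$ gives
$u,u_\pm\le2$ on $[\rho_*/2,\rho_*]$. On this interval, the differences
$h_\pm=\pm(u_\pm-u)$ obey
\[
h_\pm' + (u+u_\pm)\,h_\pm = \pm(W_\pm-W) \ge c\,\ka^{-6} \,.
\]
We integrate and retain the source only on the last unit interval. This yields
\begin{equation}
\label{init}
h_\pm(\rho_*) \ge -2^{1-|\ka|/2} + c\,\ee^{-4}\ka^{-6} > 0 \,.
\end{equation}

(iv)~Let $j$ and $j_\pm$ be the numbers of zeros of $z$ and $z_\pm$ beyond
$\rho_*$. By Eqs.~\eqref{order} and~\eqref{init}, Sturm's comparison theorem
gives $j_+\le j\le j_-$.

If $z$ decays, then $j_-\ge j+1$, because $z_-$ also vanishes in the unbounded
nodal interval of $z$. Otherwise, we could take $z,z_->0$ there. The Wronskian
$zz_-'-z'z_-$ would start from a nonpositive value and decrease strictly. Then
$z_-/z$ would be bounded, so that $z_-$ would decay and the Wronskian would
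tend to zero, a contradiction.

Up to a positive factor, $z_\pm$ is the Kummer function
${}_1F_1(\lambda_\pm+1-Z/k;\,2\lambda_\pm+2;\,2k\rho)$. Its number of positive
zeros is the number of nonnegative integers less than $Z/k-\lambda_\pm-1$ (see
Sec.~13.9 of Ref.~\cite{DLMF}). All of them lie beyond $\rho_*$. At a level,
the inequalities $j_+\le j<j_-$ therefore mean that
\[
j+\lambda_-+1 < Z/k \le j+\lambda_++1 \,.
\]
Together with Eq.~\eqref{lambda}, this proves Eq.~\eqref{rule}.

Finally, $j$ is locally constant in $E$ away from the levels. Indeed, the
zeros are simple, and a nondecaying solution has $zz'>0$ at some point beyond
the last turning point. This condition is open in $E$ and excludes further
zeros. At $Z/k=n\pm\frac12$, we have $j_+=j=j_-$, and for large $n$ the two
values of $j$ differ by one. A level must lie in between, which completes the
proof of Lemma~1.

Two special cases serve as checks. Setting formally $M=r_q=0$ gives
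Sommerfeld's value $\delta_\ka=Q^2/(2|\ka|)$. For the Schwarzschild field with
$Q=0$, we find $\delta_\ka=3a^2/|\ka+\frac14|$. The perturbative defect
$a^2(14\ka+3)/[2|\ka|(2\ka+1)]$ of Ref.~\cite{Je2014} agrees with this up to
$O(|\ka|^{-3})$, once the contribution $-a^2/|2\ka+1|$ of the second-order
term $M^2/(2r^2)$ in $w$ is added.

\subsection{Norms and Level Spacing}

{\bf Lemma 2.} {\em Fix any channel $\ka$. At its levels near $m$, the regular
solution satisfies $\int_0^\infty|\phi|^2\,\dd r\le Ck^{-3}$. The values of
$1/k$ at distinct levels near $m$ differ by at least a positive constant.}

For the proof, let $\psi$ be the real decaying solution of Eq.~\eqref{rad} at
an arbitrary energy close to $m$, normalized by $|\psi(r_0)|=1$. Let $z$ be
the corresponding solution of $z''=Wz$. For fixed $\ka$,
\[
W = k^2-\frac{2Z}{R}+O(R^{-2}) \,, \quad
W' = \frac{2Z}{R^2}+O(R^{-3}) \,.
\]
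On $[R_0,R_1]$, with $R_1=Z/k^2$, the function $\omega=(2Z/R-k^2)^{1/2}$ is
comparable to $R^{-1/2}$. In the Liouville--Green variables
$h=\omega^{1/2}z$ and $\zeta=\int\omega\,\dd R$, the equation becomes
$h_{\zeta\zeta}=(-1+\Omega)h$, with
\[
\int|\Omega|\,\dd\zeta \le \int_{R_0}^{R_1}
\Bigl[\frac{|W+\omega^2|}{\omega}
+\frac{|(\omega^{-1/2})''|}{\omega^{1/2}}\Bigr]\dd R \,.
\]
The integrand is $O(R^{-3/2})$. By Gronwall's inequality, $h^2+h_\zeta^2$ is
bounded uniformly in $k$, so that
\begin{equation}
\label{LG}
z^2\le CR^{1/2}, \quad z'^2\le CR^{-1/2} \quad (R_0 \le R\le R_1) \,.
\end{equation}
Beyond $R_1$, we use the identities
\begin{align*}
\int_{R_1}^\infty W'z^2\,\dd R &= (z'^2-Wz^2)\big|_{R_1} = O(k) \,,
\\
\int_{R_1}^\infty (z'^2+Wz^2)\,\dd R &= -zz'\big|_{R_1} = O(1) \,.
\end{align*}
The first gives $\int_{R_1}^\infty R^{-2}z^2\,\dd R=O(k)$. Since
$W\ge k^2/2-Ck^{-2}R^{-2}$, the second then gives
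$\int_{R_1}^\infty(z'^2+k^2z^2)\,\dd R=O(1/k)$. Now
$|\psi|^2\le C(z^2+z'^2)$, and with Eq.~\eqref{LG} we obtain
\begin{equation}
\label{norm}
\int_{r_0}^\infty|\psi|^2\,\dd r \le Ck^{-3} \,.
\end{equation}
The regular solution is uniformly bounded on $[0,r_0]$, so the first assertion
follows.

For the second, we use the consequence
\[
\partial_r\,(G\,\partial_EF-F\,\partial_EG)=N(F^2+G^2)
\]
of Eq.~\eqref{rad}. Let $\theta(E)$ be the continuous angle $\arctan(F/G)$ of
the regular solution at $r_0$, minus that of the decaying solution. We
integrate the identity over $(0,r_0)$ for the former and over $(r_0,\infty)$
for the latter. By Eq.~\eqref{norm}, $0<\dd\theta/\dd E\le Ck^{-3}$. Levels
occur at $\theta\in\pi\mathbb Z$, and $\dd(1/k)/\dd E=E/k^3$. This proves
Lemma~2.

%
%
\section{Comparison of Two Spectra}
\label{sec4}

We now take two admissible backgrounds with the same $m$, labeled by $i=1,2$.
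In Secs.~\ref{sec4a}--\ref{sec4c}, we assume that
\begin{equation}
\label{hyp}
\Delta_s(\Sigma_1,\Sigma_2)=0 \,,
\end{equation}
where $s=1$ or $s=2$.

\subsection{Recovery of the Quantum Numbers}
\label{sec4a}

We describe the levels by the variable $y=1/k$. By Eq.~\eqref{hyp}, the
distance in $y$ from a level of either background to the levels of the other
tends to zero as $y\to\infty$. Furthermore, $Z/k=Z_0\,y+O(1/y)$.

Let $I_{i,\ka}$ be the closed interval of radius $C_0|\ka|^{-3}$ about
$\delta_{i,\ka}$, with $C_0$ and $K$ common to both backgrounds. Consecutive
values of $|\ka+\sigma_i|$ differ by $2\sigma_i$ or $1-2\sigma_i$, and both
numbers are positive by Eq.~\eqref{sigma}. After an increase of $K$, the
intervals $I_{i,\ka}$ with $|\ka|\ge K$ are therefore pairwise disjoint
subsets of $(0,\frac14)$, for each $i$. They accumulate only at zero.

By Dirichlet's theorem on simultaneous approximation, there is a sequence
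$y_j\to\infty$ such that $Z_{0,i}\,y_j\to0$ modulo one for both $i$. We
translate all levels by $-y_j$. By Lemma~2 and a diagonal argument, there is a
subsequence along which the translated levels of every channel converge
locally to a discrete set $\Lambda_{i,\ka}$ without finite accumulation
points.

For $|\ka|\ge K$, Lemma~1 shows that $Z_{0,i}\Lambda_{i,\ka}$ is contained in
the union of the intervals $n-I_{i,\ka}$, $n\in\mathbb Z$, and meets each of
them. The lemma is uniform in $\ka$. Hence the full translated spectrum
converges locally to
\begin{equation}
\Lambda_i = Z_{0,i}^{-1}\,\mathbb Z \;\cup\; \bigcup_\ka \Lambda_{i,\ka} \,,
\end{equation}
and Eq.~\eqref{hyp} implies $\Lambda_1=\Lambda_2$. The accumulation points of
$\Lambda_i$ form the lattice $Z_{0,i}^{-1}\mathbb Z$. It follows that
$Z_{0,1}=Z_{0,2}\equiv Z_0$.

Choose $x_0>0$ so small that $(-x_0,0)$ contains no lattice point and no point
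of any $\Lambda_{i,\ka}$ with $|\ka|<K$. A point $x\in\Lambda_{i,\ka}$ in this
interval satisfies
\[
-\frac{1}{Z_0\,x} = \frac{2\,|\ka+\sigma_i|}{D_i} + O(|\ka|^{-1}) \,,
\]
and all large $|\ka|$ occur. The two periodic sets
$(2/D_i)(\mathbb Z\pm\sigma_i)$ thus approach each other at $+\infty$.
Translation by approximate common periods shows that they are equal. Their two
smallest positive elements are $2\sigma_i/D_i$ and $2(1-\sigma_i)/D_i$, so
$D_1=D_2$ and $\sigma_1=\sigma_2$.

Now $Z_0$ determines $a-Q$, and Eq.~\eqref{Dsigma} then determines $3a-Q$ and
$r_q$. The constants $M$, $Q$ and $r_q$ therefore agree. With $\mu$ the
smaller of the two decay rates,
\begin{equation}
\label{Bdiff}
\|B_1-B_2\| \le C\,\ee^{-\mu r} \,,
\end{equation}
uniformly for bounded complex $E$.

Moreover, $I_{1,\ka}=I_{2,\ka}$. For any sufficiently large $|\ka|$, choose
$x\in\Lambda_{1,\ka}\cap(-x_0,0)$, and levels $E_j$ of this channel of the
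first background whose translates converge to $x$. Let $E_j'$ be a level of
the second background nearest to $E_j$. Its translates also converge to $x$.
For large $j$, the level $E_j'$ cannot belong to one of the finitely many low
channels, by the choice of $x_0$. It cannot belong to a high channel other
than $\ka$, because the intervals are disjoint. Hence, for every sufficiently
large $|\ka|$, there are levels $E_j,E_j'\to m$ of the two backgrounds
{\em in the same channel} $\ka$ with
\begin{equation}
\label{pairs}
E_j-E_j' = o\bigl((m-E_j)^{s+1/2}\bigr) \,.
\end{equation}

\subsection{Wronskian at Threshold}
\label{sec4b}

Primes on functions again refer to $r$. Near threshold, the solutions have
arbitrarily small exponential growth in $r$, which allows us to treat every
$\mu>0$. To see this, take $0<\epsilon<\min(\mu/8,m)$ and
$\eta=\epsilon/(3m)$. We replace $F$ by $\eta F$ and restrict $E$ to the
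complex disk $|E-m|\le m\eta^2$. The off-diagonal entries of $B$ become
$\eta p$ and $q/\eta$, which tend to $\eta(m+E)$ and $(m-E)/\eta$. Thus
$\|B_i\|\le\epsilon$ for large $r$.

We use these variables in all estimates below. Constants may depend on
$\epsilon$. The propagators $Y_i$ of Eq.~\eqref{rad} have determinant one and
satisfy
\begin{equation}
\label{prop}
\|Y_i(r,r')\| \le C\,
\max\Bigl(\frac{r}{r'},\frac{r'}{r}\Bigr)^{|\re\ka|}\,
\ee^{\epsilon|r-r'|} \,,
\end{equation}
with $C$ independent of $\ka$. We define
\begin{align}
\label{P}
P(r) &= \lim_{r'\to\infty} Y_1(r,r')\,Y_2(r',r)
\\
&= 1+\int_r^\infty Y_1(r,r')\,(B_2-B_1)(r')\,Y_2(r',r)\,\dd r' .
\nonumber
\end{align}
By Eqs.~\eqref{Bdiff} and~\eqref{prop},
\begin{equation}
\label{Pbound}
\|P(r)-1\| \le C\int_r^\infty
\Bigl(\frac{r'}{r}\Bigr)^{2|\re\ka|}\ee^{-\mu r'/2}\,\dd r' .
\end{equation}
The matrix $P$ is entire in $\ka$ and holomorphic in $E$. It maps solutions of
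the second system to solutions of the first, that is,
\begin{equation}
\label{Peq}
P' = -\frac{\ka}{r}\,[\sigma^3,P] + B_1P - PB_2 \,.
\end{equation}

In each of the two closed half-planes of $\ka$, the regular solutions define
\begin{equation}
\label{J}
J(\ka,E) = \lim_{r\to\infty}\det(\phi_1,\phi_2) = \det(\phi_1,P\phi_2) \,.
\end{equation}
The last expression does not depend on $r$. We claim that
\begin{equation}
\label{Jzero}
J(\ka,E) = O\bigl((E-m)^s\bigr)
\end{equation}
for every integer $\ka$ of sufficiently large modulus.

For fixed $\ka$, the function
\[
H(E,E') = \int_0^\infty
\det\bigl(\phi_1(E),(B_2-B_1)(E)\,\phi_2(E')\bigr)\,\dd r
\]
is holomorphic near $(m,m)$, because
$|\phi_i|\le Cr^{|\ka|}\ee^{\epsilon r}$. Since the coefficient matrix in
Eq.~\eqref{rad} is traceless,
\begin{multline*}
\partial_r\det\bigl(\phi_1(E),\phi_2(E')\bigr) \\
= \det\bigl(\phi_1(E),[B_2(E')-B_1(E)]\,\phi_2(E')\bigr) \,.
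\end{multline*}
In particular, $H(E,E)=J(\ka,E)$.

For the pairs in Eq.~\eqref{pairs}, both solutions vanish at zero and at
infinity, so the last identity integrates to zero. Furthermore,
$\|B_2(E')-B_2(E)\|\le C|E-E'|$, and the values of $k$ at $E_j$ and $E_j'$ are
asymptotically equal. The Cauchy--Schwarz inequality and Lemma~2 give
\[
|H(E_j,E_j')| \le \frac{C\,|E_j-E_j'|}{(m-E_j)^{3/2}}
= o\bigl((m-E_j)^{s-1}\bigr) \,.
\]
The same estimate holds for $J(\ka,E_j)$, which differs from $H(E_j,E_j')$ by
$O(|E_j-E_j'|)$. As $J$ is holomorphic at $E=m$, Eq.~\eqref{Jzero} follows.

\subsection{Complex Angular Momentum}
\label{sec4c}

We first extend Eq.~\eqref{Jzero} to all $\ka$. This is an instance of Fuchs's
form of Carlson's theorem~\cite{Fu1946}, and we give a direct proof. Let
$f(\ka)=\partial_E^lJ(\ka,m)$, with $0\le l<s$ and $x=\re\ka\ge0$. We evaluate
Eq.~\eqref{J} at $r=1$. Equations~\eqref{volterra} and~\eqref{Pbound}, with
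Cauchy's estimate in $E$, give
\[
|f(\ka)| \le C\,A^{2x}\,\Gamma(2x+1)
\]
for some $A>0$. For $\tau>0$, the integral
\[
\hat f(\tau) = \frac{1}{2\pi\ii}\int_{\re\ka=x}
\frac{f(\ka)}{(\ka+1)^2}\,\tau^{-2\ka}\,\dd\ka
\]
does not depend on $x\ge0$. The choice $2x=n$ gives
$|\hat f(\tau)|\le C\,n!\,(A/\tau)^n$ for all integers $n\ge0$. We multiply by
$(\tau/2A)^n/n!$ and sum over $n$, obtaining
$|\hat f(\tau)|\le C\,\ee^{-\tau/(2A)}$. By Mellin inversion,
\[
\frac{f(\ka)}{(\ka+1)^2} = 2\int_0^\infty\hat f(\tau)\,\tau^{2\ka-1}\,\dd\tau
\qquad (x>0) \,.
\]
By Eq.~\eqref{Jzero}, $f$ vanishes at all integers from some $K'\ge1$ on. The
cosine transform of $\hat f(\tau)\,\tau^{2K'-1}$ is analytic in a strip about
the real axis, and all its Taylor coefficients at zero vanish. Hence
$\hat f=0$ and $f=0$. The left half-plane is treated in the same way.

Next, we show that $\partial_E^lP(r)$ at $E=m$ does not depend on $\ka$ for
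$l<s$. Fix $r>0$, let $\ka$ be real and large, and put $r_*=8\ka/\mu$. Since
$(r'/r_*)^{2\ka}\le\ee^{\mu r'/4}$, Eq.~\eqref{Pbound} gives
$\|P(r_*)\|\le C$, uniformly in $\ka$.

For $r'\le r_*$, we have $\ka/r'\ge\mu/8>\epsilon$, and on any fixed bounded
interval $\ka/r'$ exceeds $\|B_i\|$ once $\ka$ is large. Thus Eq.~\eqref{cone}
holds on $(0,r_*]$. Let $\hat\phi_i=\phi_i/G_i(r_*)$, and let $\psi_i$ now
denote the solution with $\psi_i(r_*)=(1,0)^{\rm T}$. Both are holomorphic in
$E$. By Eqs.~\eqref{cone} and~\eqref{prop},
\begin{equation}
\label{frames}
\begin{split}
|\hat\phi_i(r)| &\le C\,(r/r_*)^{\ka}\,\ee^{\epsilon r_*} \,, \\
|\psi_i(r)| &\le C\,(r_*/r)^{\ka}\,\ee^{\epsilon r_*} \,.
\end{split}
\end{equation}

The fundamental matrices $X_i=(\psi_i,\hat\phi_i)$ have determinant one and are
bounded at $r_*$. Therefore,
\begin{equation}
\label{XTX}
P(r) = X_1(r)\;T\;X_2(r)^{-1} \,,
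\end{equation}
where $T$ does not depend on $r$ and is bounded uniformly in $\ka$ and $E$. In
Eq.~\eqref{XTX}, the entry $T_{12}$ multiplies products of components of
$\psi_1$ and $\psi_2$. Each of the other three entries multiplies products
that contain at least one factor $\hat\phi_i$. Their total contribution is
thus at most $C\ee^{2\epsilon r_*}$.

The remaining entry, $T_{12}=-\det(\hat\phi_1,P\hat\phi_2)$, is a holomorphic
multiple of $J$. It vanishes to order $s$ at $E=m$ and does not contribute to
derivatives of order $l<s$. Cauchy's estimate therefore gives
\begin{equation}
\label{type}
\bigl\|\partial_E^lP(r)\big|_{E=m}\bigr\|
\le C_\epsilon\,\ee^{16\epsilon|\ka|/\mu} \,.
\end{equation}
The same argument, with the components interchanged, applies for
$\ka\to-\infty$. Undoing the rescaling of $F$ only changes $C_\epsilon$. Thus
Eq.~\eqref{type} holds in the original variables, for all real $\ka$ and
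arbitrarily small $\epsilon$.

Let $\Phi(\ka)$ be an entry of the matrix in Eq.~\eqref{type}. By
Eq.~\eqref{Pbound}, $\Phi$ is entire of order at most one and bounded on the
imaginary axis. The Phragm\'{e}n--Lindel\"{o}f principle for a quadrant shows
that $\Phi(\ka)\,\ee^{-16\epsilon\ka/\mu}$ is bounded in the first and fourth
quadrants. By the same principle for a half-plane, it is bounded there by the
supremum of $|\Phi|$ on the imaginary axis. This bound does not depend on
$\epsilon$, so we may let $\epsilon\to0$. The left half-plane is analogous.
By Liouville's theorem, $\Phi$ is constant.

We now read Eq.~\eqref{Peq} modulo $(E-m)^s$. Since $P$ does not depend on
$\ka$ to this order, the commutator must vanish and $P$ is diagonal. The
diagonal entries of Eq.~\eqref{Peq}, with $P(\infty)=1$, give
$P={\rm diag}(g,1/g)$, where
\begin{equation}
\label{g}
g(r) = \exp\int_r^\infty(U_1-U_2)\,\dd r' \,.
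\end{equation}
The off-diagonal entries then yield, for every $r>0$,
\begin{equation}
\label{key}
p_1 = g^2\,p_2 \,, \quad q_1 = g^{-2}\,q_2 \quad
\text{modulo } (E-m)^s \,.
\end{equation}

\subsection{Matter and Antimatter}
\label{sec4d}

Both of our main results follow from Eq.~\eqref{key}.

{\bf Theorem 1.} {\em Consider an admissible background with $|Q|<mM$. If
$V\equiv U\equiv0$, then $\Sigma=\overline\Sigma$. In every other case,}
\begin{equation}
\label{main}
0 < \Delta_1(\Sigma,\overline\Sigma) < \infty \,.
\end{equation}

The first statement is the known symmetry~\eqref{sym}. For the second, we take
$(v,w,S,-V,-U)$ as the second background. It is admissible because $|Q|<mM$.
By Lemma~1, each spectrum has bounded gaps in $1/k$. Every energy near $m$ is
thus within $O(k^3)$ of both spectra, so $\Delta_1$ is finite.

If $\Delta_1=0$, then Eq.~\eqref{key} holds at $E=m$. It gives
\[
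0 = p_1q_1-p_2q_2 = 4m\,N^2\,V \,,
\]
so that $V\equiv0$. Then $p_1=p_2$ and $q_1=q_2$. These functions have no
common zero, because $p_1-q_1=2mN>0$. Hence $g\equiv1$, and Eq.~\eqref{g}
gives $U\equiv0$. This proves Theorem~1.

{\bf Theorem 2.} {\em Two admissible backgrounds satisfy
$\Delta_2(\Sigma_1,\Sigma_2)=0$ if and only if
\begin{subequations}
\label{unique}
\begin{gather}
\frac{v_1}{w_1}=\frac{v_2}{w_2} \,, \qquad v_1(m+S_1)=v_2(m+S_2) \,,
\\
V_1=V_2 \,, \qquad U_1=U_2 \,.
\end{gather}
\end{subequations}
In that case, all their particle and antiparticle levels agree.}

If Eq.~\eqref{unique} holds, the two equations~\eqref{dirac} are identical.
Conversely, for $s=2$, the terms of first order in $E-m$ in Eq.~\eqref{key}
read as $N_1=g^2N_2$ and $N_1=g^{-2}N_2$. Thus $g\equiv1$, $N_1=N_2$ and
$U_1=U_2$. The sum and the difference of the terms of order zero give the
other two equalities. This proves Theorem~2.

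The only freedom left by Eq.~\eqref{unique} is to multiply $v$ and $w$ by a
common positive function and to divide $m+S$ by it. If no scalar potential is
present, the levels determine the metric itself, including the interior of
the body.

Two examples show that neither spherical symmetry nor gravity can be dropped
from Theorem~1. First, let $U=0$, and let $V(\vec r)=-V(-\vec r)$ be any
bounded potential of compact support. Space inversion maps the particle
equation to the antiparticle equation, so $\Sigma=\overline\Sigma$. Second,
take flat space with $S=U=0$ and a sufficiently weak radial $V$ of compact
support. The kernel of the free Dirac resolvent is bounded by
$C(|\vec r|^{-1}+|\vec r|^{-2})$, uniformly for $|E|<m$. The Birman--Schwinger
operator then has norm less than one, and both sets of levels are empty.

%
%
\section{Conclusions}

In this article, we have derived a converse to the particle--antiparticle
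symmetry of the gravitationally coupled Dirac equation. Around a spherical
body, and within the class of Sec.~\ref{sec2}, matter and antimatter have the
same levels exactly when the potentials that are odd under charge conjugation
vanish. By Eq.~\eqref{main}, any such potential separates the two spectra by
the order $(m-E)^{3/2}$ of the Bohr spacing along a sequence of levels. This
is true even if the potential is weak, oscillates, or is confined to the core
of the body. By Eq.~\eqref{unique}, the unlabeled levels of matter already
determine those of antimatter. Theorem~2 also applies if antimatter is
postulated to couple to an admissible metric of its own, for instance with a
different value of $M$.

Gravity enters the proof in two ways. Its Newtonian tail produces infinitely
many levels in the high channels. Its relativistic corrections give
$0<\sigma<\frac12$ in Eq.~\eqref{rule}, so that these channels can be
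identified from the energies alone. In the flat Dirac--Coulomb problem,
$\sigma=0$, and the channels $\pm\ka$ are degenerate.

We close with two remarks on the scope of the results. (i)~They concern the
one-particle Dirac equation with static, parity-conserving central couplings.
Rotation, horizons, the internal structure of antihydrogen, and power-law
tails of the additional potentials other than $Q/R$ are not covered. (ii)~The
value of $\Delta_1$ depends on the background, and we give no lower bound for
it in terms of the size of the force. The levels around a macroscopic body are
far too dense to be resolved, so the theorems describe what the spectrum
determines in principle and do not replace free-fall experiments.

\end{document}
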